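\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Character varieties of generic punctured torus bundles]{Character varieties of generic once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
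We determine the components of the $\SL_2(\C)$ character variety for almost all hyperbolic once-punctured torus bundles, ordered by their dilatation $\lambda$. There is a unique canonical component. The other components containing irreducible characters are rational curves, and they occur exactly when the trace of the monodromy is $2$ modulo $4$. We express the geometric genus of the canonical component in terms of the monodromy, up to a small error, and deduce that it is asymptotic to $\frac{6\log 2}{\pi^2}\lambda\log\lambda$. The same expression bounds the genus from above for every bundle. Additionally we show that symmetric bundles with primitive monodromy can have much smaller genus.
\end{abstract}

\maketitle

\section{Introduction}

The characters of the $\SL_2(\C)$ representations of the fundamental group of a hyperbolic $3$--manifold $M$ form an affine algebraic set, which has been a basic tool in topology since \cite{CS}. We write $X(M)$ for the union of the components that contain an irreducible character. A component containing a discrete faithful character is called canonical. When $M$ has one cusp a canonical component is a curve, and one would like to know its genus and whether $X(M)$ has other components. Throughout, genus means geometric genus.

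These questions have mostly been answered for families with manageable defining equations, such as the double twist knots \cite{MPV}. Baker and Petersen \cite{BP} answered them for the once-punctured torus bundles $M_n$ of tunnel number one, whose monodromies have trace $-n$. They proved that for $|n|>2$ there is a unique canonical component, that it is hyperelliptic of an explicit genus close to $|n|/2$, and that $X(M_n)$ has one more component, a line, exactly when $n\equiv2\pmod4$. In that family the genus is about half the dilatation, and they asked how the two are related in general. Tillmann and Yao \cite{TY}, extending \cite{BLZ}, described $X(M)$ for every hyperbolic once-punctured torus bundle as a double cover of a curve in $\A^3$, and computed components and genera in two more one-parameter families. Petersen and Reid \cite{PR} obtained upper bounds for the genus in families of Dehn fillings.

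In this article we treat almost all hyperbolic once-punctured torus bundles. This means a set of bundles whose proportion, among the homeomorphism types with dilatation at most $H$, tends to $1$ as $H\to\infty$. In a suitable basis the monodromy of a hyperbolic bundle is $\pm\phi$, where
\begin{equation}\label{eq:word}
\phi=\sN(a_1)\cdots\sN(a_k),\qquad \sN(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},
\end{equation}
$k$ is even and the $a_i$ are positive integers, which we extend periodically. Let $t=\tr\phi=\lambda+\lambda^{-1}$, where $\lambda$ is the dilatation. Let $q_i$ be the lower left entry of $\sN(a_i)\cdots\sN(a_{i+k-1})$, and set
\[ G(\phi)=\frac12\Big(kt+\sum_{i=1}^k(a_i-2)q_i\Big). \]
Our main result is the following.

\begin{thm}\label{thm:main}
For almost all hyperbolic once-punctured torus bundles $M$ there is a unique canonical component $X_0(M)$, and its genus is
\[ G(\phi)+O\big(\lambda(\log\log\lambda)^{52}\big)=\Big(\frac{6\log2}{\pi^2}+o(1)\Big)\lambda\log\lambda. \]
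If $t\not\equiv2\pmod4$ then $X(M)=X_0(M)$. If $t\equiv2\pmod4$ then $X(M)$ has between one and six other components, all of them rational curves.
\end{thm}

Thus the congruence found in \cite{BP} persists for the typical bundle, but the linear growth of the genus does not. The assertions about components follow from an explicit criterion on the word $(a_1,\dots,a_k)$, Theorem~\ref{thm:components}. The upper bound for the genus needs no hypothesis, so the typical bundle has essentially the largest genus that its monodromy allows.

\begin{thm}\label{thm:upper}
For every hyperbolic once-punctured torus bundle $M$, every component of $X(M)$ has genus at most $G(\phi)+O(\lambda)$, which is $O(\lambda\log\lambda)$.
\end{thm}

One might hope that Theorem~\ref{thm:main} holds whenever the monodromy is primitive, that is, not a proper power. This is false, and even a linear lower bound fails.

\begin{thm}\label{thm:symmetric}
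There are infinitely many hyperbolic once-punctured torus bundles with primitive monodromy whose canonical components have genus $O(\sqrt\lambda\log\lambda)$.
\end{thm}

We do not classify the exceptions to Theorem~\ref{thm:main}, and we do not obtain the genus exactly. The main source of error is the singular locus, which we bound but do not show to be empty.

\begin{question}
Is $X_0(M)$ smooth for almost all bundles of odd trace?
\end{question}

Several ingredients are adapted from earlier work. The edge paths that index ideal points are those of Floyd and Hatcher \cite{FH}, and our count parallels Ohtsuki's for two-bridge knots \cite{Oh}. Lemma~\ref{lem:growth} is a non-archimedean form of Bowditch's analysis of Markoff maps \cite{Bo}. Dihedral characters were used to study components in \cite{BLZ,LZ}, and Morton \cite{Mo} proved irreducibility of dynatomic curves by arithmetic means. Viewing singular characters of a Dehn filling as tangencies with a subtorus is the approach of March\'e and Maurin \cite{MM}. We also depend on a theorem of Cantat \cite{Ca} on real trace maps.

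\subsection{Organization}
Sections~\ref{sec:bundles} and~\ref{sec:prelim} introduce the bundles and the curve $C$ of characters of the fiber that are fixed by the monodromy. In Section~\ref{sec:ideal} we list the branches of $C$ at infinity. In Section~\ref{sec:components} we join these to the reducible characters by real arcs, and combine a $p$-adic argument at one end with the Galois action at the other to find the components. Section~\ref{sec:genus} bounds the singularities and estimates the genus. Symmetric bundles are treated in Section~\ref{sec:symmetries}. In Section~\ref{sec:dilatation} we count bundles by dilatation and prove Theorem~\ref{thm:main}. All implied constants are absolute.

\section{Once-punctured Torus Bundles}\label{sec:bundles}

Homeomorphism types of hyperbolic bundles correspond to a sign together with a word $(a_1,\dots,a_k)$ of even length, up to rotation and reversal; see \cite{CJR,Gu}. Put $\ell=a_1+\dots+a_k$. Define $u_i\in\Z^2$ for $i\in\Z$ by
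\[ u_0=(0,1)^T,\qquad u_1=(1,0)^T,\qquad u_{i+1}=a_iu_i+u_{i-1}. \]
Then $\phi u_i=u_{i+k}$. Write $u\wedge v$ for the determinant. For $i<j$ the number $|u_i\wedge u_j|$ is the upper left entry of $\sN(a_{i+1})\cdots\sN(a_{j-1})$, and $q_i=|u_i\wedge u_{i+k}|$. Expanding the trace of \eqref{eq:word} as a sum of non-negative terms gives
\begin{equation}\label{eq:ineq}
k\ll\log t,\qquad \ell\le t,\qquad a_iq_i\le t,\qquad \prod_{\mu=1}^3a_{i_\mu}|u_{i_\mu}\wedge u_{i_{\mu+1}}|\le t,
\end{equation}
the last whenever $i_1<i_2<i_3<i_4=i_1+k$.

Primitive vectors up to sign are the vertices of the Farey triangulation.

\begin{definition}
The $i^{th}$ \emph{fan} consists of the $a_i$ triangles joining $u_i$ to the edge path with vertices $u_{i-1}+ju_i$, $0\le j\le a_i$. This path is the \emph{rim} of the fan. The fans fit together into a bi-infinite \emph{strip} of triangles, and an edge shared by consecutive triangles is a \emph{rung}. For $j\ge i+3$ let $\Pi_{ij}$ be the union of the fans $i+1,\dots,j-1$.
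\end{definition}

In $\Pi_{ij}$ the vertex $u_i$ lies only in the first triangle and $u_j$ only in the last. Every other vertex lies on an interior rung.

\section{Character Varieties Preliminaries}\label{sec:prelim}

\subsection{Characters of the fiber}
We recall some standard facts; see \cite{Go,Ca}. A primitive $v\in\Z^2$ determines a simple closed curve in the fiber, with trace function $x_v=x_{-v}$. The traces $x,y,z$ at the vertices of any Farey triangle are coordinates on the character variety $\A^3$ of the fiber. The function
\[ K=x^2+y^2+z^2-xyz-4 \]
is the trace of the boundary minus $2$, and it vanishes exactly at the reducible characters. For a basis $u,v$ put $w(u,v)=x_{u-v}-x_{u+v}$. Then
\begin{equation}\label{eq:w}
x_{u+v}+x_{u-v}=x_ux_v,\qquad w(u,v)^2=(x_u^2-4)(x_v^2-4)+4K,
\end{equation}
and $(x_u,x_v,w(u,v))$ are also coordinates. The group $\GL_2(\Z)$ acts on $\A^3$ over $\Z$ and preserves $K$. The element $-1$ acts trivially, and $\SL_2(\Z)$ acts with Jacobian $1$.

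A homomorphism $\xi\colon\Z^2\to\C/2\pi\Z$ gives a point $P_\xi$ with $x_v=2\cos\xi(v)$. This identifies the surface $K=0$ with $(\C^*)^2$ modulo inversion. The four points with $2\xi=0$ are its \emph{nodes}, and the critical points of $K$ are the nodes and the origin. For a non-zero class $c\in(\Z/2\Z)^2$, the \emph{axis} $L_c$ is the coordinate axis on which $x_v=0$ for all $v\not\equiv c$. The group permutes the three axes and restricts to linear maps on them. They meet $K=0$ in the points $P_\xi$ with $\xi$ of order four. Finally, solving $2y=xz$ and $2z=xy$ shows that
\begin{equation}\label{eq:crit}
dK\wedge dx_v\ \text{vanishes only on $L_c$, where $c\equiv v$, and on two lines in $K=0$.}
\end{equation}

\subsection{The fixed curve}

\begin{definition}
Let $C\subset\A^3$ be the fixed scheme of $\phi$, defined over $\Z$ by the equations $x_{\phi v}=x_v$. Let $\tau=\tr D\phi-3$, a regular function on $C$.
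\end{definition}

Up to sign, $\tau$ is Porti's torsion function \cite{Po}. Near a non-critical point of $K$ the scheme $C$ is defined by two equations, whose Jacobian along the level surface of $K$ is $-\tau$.

\begin{thm}[{\cite[Theorem 1]{TY}, extending \cite{BLZ}}]\label{thm:TY}
Every component of $X(M)$ is a curve. Restriction to the fiber maps $X(M)$ onto $C$, and its fibers are the orbits of the involution given by the sign character of the base circle. The binary dihedral characters that are reducible on the fiber are fixed by this involution and are smooth points of $X(M)$.
\end{thm}

Such a binary dihedral character lies over $P_\xi$ whenever $2\xi\ne0$ and the monodromy sends $\xi$ to $-\xi$. Where $K\neq0$, Schur's lemma shows that $X(M)\to C$ is an unbranched double cover.

\begin{thm}[{\cite[Theorem 1.2]{Ca}}]\label{thm:cantat}
On a level surface of $K$ with real value $K>0$, all periodic points of $\phi$ are real, and $\phi$ is uniformly hyperbolic on the set of real points with bounded orbit.
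\end{thm}

In particular $\tau\ne0$ at every point of $C$ where $K>0$.

\subsection{Reducible characters}
For $\varepsilon=\pm1$ let $A_\varepsilon=\{\xi:\xi\circ\phi=\varepsilon\xi\}$, a group of order $t-2\varepsilon$. Let $A_2=A_+\cap A_-$, the $2$-torsion subgroup of either. It acts on $C$ by the sign changes $x_v\mapsto x_v\cos\xi(v)$. The points of $C$ with $K=0$ are the $P_\xi$ with $\xi\in A_+\cup A_-$.

\begin{lemma}\label{lem:zero}
At each of these points $\tau\ne0$ and the tangent space of $C$ has dimension at most one. The scheme $C\cap\{K=0\}$ has length at most $t+|A_2|$.
\end{lemma}

\begin{proof}
There are $t-|A_2|$ points with $2\xi\ne0$. At these $D\phi$ has eigenvalues $\varepsilon\lambda^{\pm1}$ on the surface $K=0$, so $\tau\neq0$ and the length is one. The remaining $|A_2|$ points are sign changes of $(2,2,2)$. Linearizing \eqref{eq:w} identifies the tangent space of $\A^3$ at $(2,2,2)$, over any ring, with the space of binary quadratic forms. The leading term of $K$ there is the discriminant. So $D\phi$ has eigenvalues $1,\lambda^{\pm2}$, and its fixed line has non-zero discriminant. Hence the length is at most two.
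\end{proof}

\section{The Fibonacci Polynomials and Ideal Points}\label{sec:ideal}

\subsection{Growth of traces}

\begin{lemma}\label{lem:growth}
Consider a point of $\A^3$ over a field with a non-archimedean absolute value that is trivial on $\C$. Write $\langle x\rangle=\max(1,|x|)$.
\begin{enumerate}
\item Each vertex $v$ of $\Pi_{ij}$ has $|x_v|\le\max(\langle K\rangle^{1/2},|x_{u_i}|,|x_{u_j}|)$.
\item If $j\le i+k$, the partial derivatives of the coordinates of the last triangle of $\Pi_{ij}$ with respect to those of the first are bounded by $\langle K\rangle^{\ell/2}\langle x_{u_i}\rangle^2\langle x_{u_j}\rangle$.
\item If the point lies on $C$, each vertex of the strip has $|x_v|\le\langle K\rangle^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a rung have traces $x,y$ with $|x|\ge|y|$. Let $z$ and $z'$ be the traces at the opposite vertices before and after it. These are the roots of $Z^2-xyZ+x^2+y^2-4-K$. Call the rung \emph{small} if $|x|\le\langle K\rangle^{1/2}$. If it is not small, the Newton polygon shows that one root has absolute value at most $|x|$, and that the other then has absolute value $\langle x\rangle\langle y\rangle$. In this case call the rung \emph{forward} if $|z|\le|x|$ and \emph{backward} if $|z'|\le|x|$.

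At a forward rung $|z'|\ge|x|$, so the next rung is also forward, and the absolute values at successive new vertices do not decrease. The same holds for backward rungs in the other direction. This proves (1). In the infinite strip both ends of the later rungs eventually have absolute value greater than one, and the increase is then strict. On $C$ the traces are periodic, which proves (3).

The rungs of $\Pi_{ij}$ split into a run of backward rungs, a run of small rungs, and a run of forward rungs. Across a forward rung the relation $z'=xy-z$ propagates the bound $|\partial x_v|\le\langle x_v\rangle$. So the Jacobian matrix across the forward run is bounded by $\langle x_{u_j}\rangle$. Across the backward run the inverse matrix is bounded by $\langle x_{u_i}\rangle$ and has determinant $\pm1$, so the matrix is bounded by $\langle x_{u_i}\rangle^2$. Each small rung contributes at most $\langle K\rangle^{1/2}$. This proves (2).
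\end{proof}

By the valuative criterion for integrality, the maps
\[ K\colon C\to\A^1\qquad\text{and}\qquad \pi_{ij}=(K,x_{u_i},x_{u_j})\colon\A^3\to\A^3 \]
are finite. The degree of $\pi_{ij}$ is $2|u_i\wedge u_j|$, because a general point of the plane $K=0$ has this many preimages $P_\xi$, all unramified.

\subsection{Labels}
As in \cite{BP}, let $f_n$ be the Fibonacci polynomial with $f_n(2\cos\theta)=\sin n\theta/\sin\theta$. Put $T_n=f_{n+1}-f_{n-1}$, so that $T_n(2\cos\theta)=2\cos n\theta$.

Let $B\subset\Z$ be $k$-periodic with no two consecutive elements. Start from the edge path through all the $u_i$, and for each $i\in B$ replace the two edges at $u_i$ by the rim of the $i^{th}$ fan. List the vertices of the resulting path as $v_m$, with signs chosen so that $v_m\wedge v_{m+1}=1$. Then
\[ v_{m-1}+v_{m+1}=n_mv_m,\qquad \phi v_m=\pm v_{m+r},\qquad r=r(B)=k+\sum_{i\in B/k\Z}(a_i-2)\le\ell, \]
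where the sign does not depend on $m$. At an interior vertex of an inserted rim $|n_m|=2$. At $u_i$ with $i\notin B$ we have $|n_m|=a_i+|B\cap\{i-1,i+1\}|$. Let $W(B)$ be the product of the numbers $|n_m|-1$ over one period.

\begin{definition}
A \emph{label} consists of such a set $B$ and $r$-periodic sequences of integers $j_m$ and signs $\sigma_m$, where $j_m$ lies strictly between $0$ and $n_m$ and $\sigma_m=(-1)^{j_m-1}\sigma_{m-1}$. We put $c_m=2\cos(\pi j_m/n_m)$.
\end{definition}

The same construction gives paths from $u_i$ to $u_j$, indexed by sets $B\subset\{i+1,\dots,j-1\}$. For these, $n_m$, $j_m$ and $W(B)$ refer to the interior vertices.

\begin{lemma}\label{lem:count}
In the periodic case $\sum_BW(B)=t+1$ and $\sum_{B\ni i}W(B)=q_i+1$. For paths from $u_i$ to $u_j$ we have $\sum_BW(B)=|u_i\wedge u_j|$.
\end{lemma}

\begin{proof}
Record which of $i-1,i$ lie in $B$ by one of the states $00,10,01$. The transfer matrix at $i$ is $\sM(a_i)$, where
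\[ \sM(a)=\begin{pmatrix}a-1&0&a\\a&0&a+1\\0&1&0\end{pmatrix}=\mathsf U^{-1}\begin{pmatrix}\sN(a)&0\\0&-1\end{pmatrix}\mathsf U,\qquad \mathsf U=\begin{pmatrix}1&0&1\\-1&1&0\\1&-1&1\end{pmatrix}. \]
The first two sums are the trace and the $(3,3)$ entry of $\sM(a_i)\cdots\sM(a_{i+k-1})$. The third is $(1,0,1)\sM(a_{i+1})\cdots\sM(a_{j-1})(1,1,0)^T$. The last row of $\mathsf U^{-1}$ is $(0,1,1)$, and the stated values follow.
\end{proof}

\subsection{The branches at infinity}
Write $x_m=x_{v_m}$ and $w_m=w(v_m,v_{m+1})$. For fixed $m$, the traces $y_j=x_{jv_m-v_{m-1}}$ satisfy $y_{j-1}+y_{j+1}=x_my_j$. With $n=n_m$ we have
\begin{equation}\label{eq:y}
y_0=x_{m-1},\quad y_n=x_{m+1},\quad y_1-y_{-1}=w_{m-1},\quad y_{n-1}-y_{n+1}=w_m.
\end{equation}
Solving the recursion gives
\begin{align}
2x_{m+1}&=T_n(x_m)x_{m-1}+f_n(x_m)w_{m-1},\label{eq:rec1}\\
-2w_m&=(x_m^2-4)f_n(x_m)x_{m-1}+T_n(x_m)w_{m-1}.\label{eq:rec2}
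\end{align}

\begin{prop}\label{prop:branches}
Each label determines a point of $C$ over $\C((s))$, called its branch, with
\[ K=s^{-2},\qquad x_m=c_m+O(s),\qquad w_m=2\sigma_ms^{-1}+O(1). \]
The series are real and convergent. There are $t+|A_2|$ labels, and their branches are distinct and make up the generic fiber of $K$ on $C$, which is reduced. Every $P_\xi\in C$ is a smooth point at which $C$ has dimension one.
\end{prop}

\begin{proof}
Treat the $x_m$ as $r$-periodic unknowns, and set
\[ w_m=2\sigma_ms^{-1}\big(1+\tfrac14s^2(x_m^2-4)(x_{m+1}^2-4)\big)^{1/2}. \]
Then \eqref{eq:rec1} becomes the system
\begin{equation}\label{eq:system}
f_{n_m}(x_m)-\frac{2x_{m+1}-T_{n_m}(x_m)x_{m-1}}{w_{m-1}}=0\qquad(m\in\Z/r\Z).
\end{equation}
The left sides are power series in $s$ over $\Z[\frac12][x_0,\dots,x_{r-1}]$, equal to $f_{n_m}(x_m)$ at $s=0$. Since $c_m$ is a simple root of $f_{n_m}$, there is a unique solution with $x_m=c_m+O(s)$.

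Take the point of $\A^3$ with coordinates $(x_0,x_1,w_0)$. Inductively, its trace at $v_{m+1}$ is $x_{m+1}$ by \eqref{eq:rec1}, so $w(v_m,v_{m+1})=\pm w_m$ by \eqref{eq:w}. The leading terms in \eqref{eq:rec2} show that the sign is positive. By periodicity the point lies on $C$.

As $K$ is unbounded, no triangle has three bounded traces. So $x_{u_i}$ is unbounded exactly when $i\in B$, and the branch determines its label.

The number of labels with given $B$ is $W(B)$, plus one if all $n_m$ are even. There are $|A_2|-1$ non-zero classes $c$ modulo $2$ fixed by $\phi$, and they give distinct sets $B=\{i:u_i\equiv c\}$. The path of such a set avoids the class $c$, so it alternates between the other two classes and all its $n_m$ are even. By Lemma~\ref{lem:count} there are at least $t+|A_2|$ labels.

On the other hand $\cO(C)$ is a finite $\C[K]$-module whose fiber at $0$ has dimension at most $t+|A_2|$, by Lemma~\ref{lem:zero}. Therefore it is free of this rank near $K=0$, and the branches account for the whole generic fiber. Smoothness at $P_\xi$ now follows from Lemma~\ref{lem:zero}.
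\end{proof}

In particular $C$ is a reduced local complete intersection away from the origin. Every component of $C$ contains some $P_\xi$, and no $P_\xi$ lies on two components.

\begin{lemma}\label{lem:finitepaths}
Let $j\ge i+3$ and $X,X'\in\C$. The scheme $\{x_{u_i}=X,\ x_{u_j}=X'\}\subset\A^3$ is finite and generically \'etale over the $K$-line. On no component is a trace $x_{u_m}$ with $i<m<j$ identically $\pm2$. Likewise no $x_{u_m}$ is identically $\pm2$ on a component of $C$.
\end{lemma}

\begin{proof}
Apply the construction above to the paths from $u_i$ to $u_j$, with the two end traces prescribed and the first sign free. By Lemma~\ref{lem:count} this gives $2|u_i\wedge u_j|=\deg\pi_{ij}$ distinct branches. On each of them, as on each branch of $C$, the trace $x_{u_m}$ is unbounded or has a limit in $(-2,2)$.
\end{proof}

For a component $Z$ of $C$, let $\deg_Z\tau$ be the number of zeros of $\tau$ on the normalization of $Z$, with multiplicity.

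\begin{lemma}\label{lem:degtau}
We have $\deg_Z\tau=\frac12\sum r(B)$, summed over the labels whose branches lie on $Z$. Consequently $\sum_Z\deg_Z\tau=G(\phi)+O(\ell)$.
\end{lemma}

\begin{proof}
Along a branch, $(x_{m-1},x_m)$ are local coordinates on the level surface of $K$. By \eqref{eq:rec1}, the Jacobian matrix of $(x_m,x_{m+1})$ in these coordinates is
\[ \begin{pmatrix}0&1\\O(1)&\sigma_{m-1}f_{n_m}'(c_m)s^{-1}+O(1)\end{pmatrix}. \]
The product of these $r$ matrices has trace $\tau+2$, so $\tau$ has a pole of order exactly $r$ in $s$. The degree in $K=s^{-2}$ of the norm of $\tau|_Z$ is therefore as stated. By Lemma~\ref{lem:count},
\[ \sum_BW(B)r(B)=k(t+1)+\sum_{i=1}^k(a_i-2)(q_i+1)=2G(\phi)+O(\ell), \]
and there are at most three further labels.
\end{proof}

\section{The Components of the Character Variety}\label{sec:components}

\subsection{Real arcs}
Let $\|\theta\|$ be the distance from $\theta$ to $\pi\Z$. Fix $\varepsilon=\pm1$. For $u\in\Z^2$ define $\eta_u\in A_\varepsilon$ by
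\[ \eta_u(v)=2\pi\big((1-\varepsilon\phi)^{-1}v\big)\wedge u=2\pi\,\frac{v\wedge(u-\varepsilon\phi u)}{2-\varepsilon t}. \]
The first expression shows that $u\mapsto\eta_u$ maps $\Z^2$ onto $A_\varepsilon$. For $i\le j\le i+k$, both $|u_j\wedge u_i|$ and $|u_j\wedge u_{i+k}|$ are at most $q_i$. So when $t\ge4$, periodicity and \eqref{eq:ineq} give
\begin{equation}\label{eq:etasmall}
\|\eta_{u_i}(u_j)\|\le 8\pi/a_i\qquad\text{for all } i,j.
\end{equation}

By Theorem~\ref{thm:cantat}, $K\colon C\to\A^1$ is an unbranched cover over $(0,\infty)$. So each branch, taken with $s>0$, continues to a real arc of smooth points over this interval. As $K\to0$ the arc converges to a point $P_\xi$ on the same component, which we call the \emph{endpoint} of the label. Every $P_\xi\in C$ is an endpoint.

\begin{lemma}\label{lem:arcs}
Let a label have endpoint $P_\xi$ with $\xi\in A_\varepsilon$. At the endpoint $x_m=2\cos\theta_m$, where $0\le\theta_m\le\pi$ and
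\begin{equation}\label{eq:near}
|n_m\theta_m-\pi j_m|\le\pi.
\end{equation}
If $2\xi\ne0$ then the following also hold.
\begin{enumerate}
\item For $i\in B$ we have $\|\xi(u_i)\|<\pi/a_i$.
\item Suppose that replacing $j_0$ periodically by $j_0\pm2$ gives two labels whose endpoints are not nodes. Then these endpoints are $P_{\xi+\eta_{v_0}}$ and $P_{\xi-\eta_{v_0}}$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $K$ we can write $x_m=2\cos\theta_m$ with all $\theta_m\in(0,\pi)$. While this persists as $K>0$ decreases, $w_m$ is non-zero by \eqref{eq:w} and so has sign $\sigma_m$. The traces in \eqref{eq:y} are $y_j=2\rho_m\cos(j\theta_m-\psi)$ for some real $\psi$, where
\[ \rho_m=\Big(1+\frac{K}{4-x_m^2}\Big)^{1/2}. \]
The signs of $\sin\psi$ and $\sin(n_m\theta_m-\psi)$ are those of $w_{m-1}$ and $w_m$. Modulo $2\pi$ we therefore have
\[ \psi\equiv\sigma_{m-1}\arccos\frac{\cos\theta_{m-1}}{\rho_m},\qquad n_m\theta_m-\psi\equiv\sigma_m\arccos\frac{\cos\theta_{m+1}}{\rho_m}. \]
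Add these, and determine the constant by letting $K\to\infty$. The result is
\begin{equation}\label{eq:angles}
n_m\theta_m-\pi j_m=-\sigma_{m-1}\arcsin\frac{\cos\theta_{m-1}}{\rho_m}-\sigma_m\arcsin\frac{\cos\theta_{m+1}}{\rho_m}.
\end{equation}
If $\theta_m$ tends to $0$ or $\pi$, the left side tends to a non-zero multiple of $\pi$. This is impossible if $\liminf\rho_m>1$, so it does not happen at a positive value of $K$. Hence \eqref{eq:angles} holds for all $K>0$, and \eqref{eq:near} follows.

Now let $2\xi\ne0$. Then $K$ is a local coordinate on $C$ at $P_\xi$. If $x_m=\pm2$ there, then $4-x_m^2=O(K)$ and again $\liminf\rho_m>1$. So at the endpoint $0<\theta_m<\pi$ and $\rho_m=1$ for all $m$. Write $\xi(v_m)=\epsilon_m\theta_m$ with $\epsilon_m=\pm1$. Since $w_m=4\sin\xi(v_m)\sin\xi(v_{m+1})$, we have $\epsilon_m\epsilon_{m+1}=\sigma_m$. In terms of $\gamma_m=\epsilon_m(\theta_m-\pi/2)$, equation \eqref{eq:angles} reads
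\begin{equation}\label{eq:linear}
n_m\gamma_m-\gamma_{m-1}-\gamma_{m+1}=\epsilon_m\pi(j_m-n_m/2).
\end{equation}

Let $i\in B$. The right side of \eqref{eq:linear} vanishes at the interior vertices of the rim of the $i^{th}$ fan. So on this rim $\gamma_m=\Gamma(v_m)$ for a real linear form $\Gamma$. On the rim $|\Gamma|<\pi/2$ and $\xi\equiv\Gamma+\pi/2\pmod\pi$. Hence $\xi(u_i)\equiv\Gamma(u_i)\pmod\pi$, and $a_i|\Gamma(u_i)|=|\Gamma(u_{i+1})-\Gamma(u_{i-1})|<\pi$. This is (1).

For (2), let $P_{\xi'}$ be one of the new endpoints. The $\sigma_m$ are unchanged, so we may choose the sign of $\xi'$ to keep the same $\epsilon_m$. Then $\beta_m=\gamma_m'-\gamma_m$ represents $(\xi'-\xi)(v_m)$. By \eqref{eq:linear} there is a real linear form $\Gamma$ with $\Gamma(v_m)=\beta_m$ for $0\le m\le r$, and $\Gamma(v_{-1})=\beta_{-1}\pm2\pi\epsilon_0$. If $\phi v_m=\varsigma v_{m+r}$, then $\xi\in A_\varepsilon$ gives $\varsigma\epsilon_{m+r}=\varepsilon\epsilon_m$. So $\Gamma(\phi v_m)=\varepsilon\beta_m$ for $m=-1,0$. Thus $\Gamma\circ(1-\varepsilon\phi)$ is $0$ on $v_0$ and $\pm2\pi\epsilon_0$ on $v_{-1}$. That is, $\xi'-\xi=\pm\epsilon_0\eta_{v_0}$.
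\end{proof}

\subsection{A criterion}
Let $b_0$ be a large absolute constant, fixed by the proof of Theorem~\ref{thm:components}. Given $I\subset\{1,\dots,k\}$ and a homomorphism $\zeta\colon\Z^2\to\Q/\Z$, let $I(\zeta)$ be the set of $i\in I$ for which $2\zeta(u_{i-1})$, $\zeta(u_i)$ and $\zeta(u_{i+1})$ are all non-zero.

\begin{definition}\label{def:admissible}
The word $(a_1,\dots,a_k)$ is \emph{admissible} if there are a set $I$ and an integer $b\ge b_0|I|^4$, not divisible by $3$, with the following properties.
\begin{enumerate}
\item[(A1)] For $i\in I$ we have $a_{i-1}=b$ and $a_{i+1}=b+2$. Moreover $a_i>b$ is a prime dividing none of $a_j$, $a_j+1$, $a_j+2$ for $j\not\equiv i\pmod k$.
\item[(A2)] Whenever $2\zeta\ne0$, the vectors $u_i$ with $i\in I(\zeta)$ generate $\Z^2$.
\item[(A3)] Each of $t-2$ and $t+2$ has an odd prime factor of multiplicity one.
\end{enumerate}
For such a word, $\xi\in A_\varepsilon$ is \emph{deep} at $i\in I$ if $\|2\xi(u_{i-1})\|$, $\|\xi(u_i)\|$ and $\|\xi(u_{i+1})\|$ all exceed $20\pi/b$.
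\end{definition}

In the next two lemmas the word is admissible. Given a prime $p$, fix an embedding $\overline\Q\subset\overline\Q_p$. We let $\cO$ be the ring of integers of a finite extension of $\Q_p$ which contains the roots of unity that occur, and over which every component of $C$ is defined. A point of $C$ with values in an $\cO[1/p]$-algebra that is a domain lies on some component, and all its specializations lie on that component.

\begin{lemma}\label{lem:move}
If $\xi\in A_\varepsilon$ is deep at $i\in I$, then $P_\xi$ and $P_{\xi+\eta_{u_i}}$ lie on the same component of $C$.
\end{lemma}

\begin{proof}
Take a label with endpoint $P_\xi$. By Lemma~\ref{lem:arcs}(1), none of $i-1,i,i+1$ is in $B$. Number the path so that $v_0=\pm u_i$, and put $p=a_i$. Then
\[ |n_0|=p,\qquad |n_{-1}|\in\{b,b+1\},\qquad |n_1|\in\{b+2,b+3\}. \]
So $\gcd(n_{-1},n_1)\le2$, and $p\nmid2n_m$ for $m\not\equiv0\pmod r$. By \eqref{eq:near}, $19<|j_0|<p-19$. Hence $j_0\pm2$ give labels, and by \eqref{eq:near} their endpoints have $x_0\ne\pm2$ and are not nodes. By Lemma~\ref{lem:arcs}(2) it suffices to show that the three branches lie on one component.

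Let $\mathcal A$ be the quotient of $\cO[[s,x_0-c_0,\dots,x_{r-1}-c_{r-1}]]$ by the equations \eqref{eq:system}. Consider their Jacobian matrix at $s=0$, $x_m=c_m$. The block of derivatives with respect to the $x_m$ is diagonal, with entries $f_{n_m}'(c_m)=\pm2n_m/(c_m^2-4)$. These are units for $m\ne0$. Put $\omega_m=\exp(\pi\sqrt{-1}\,j_m/n_m)$. The derivative of the $0^{th}$ equation with respect to $s$ is, up to sign,
\[ c_1\pm c_{-1}=\omega_1^{-1}(\omega_1\pm\omega_{-1})(\omega_1\pm\omega_{-1}^{-1}). \]
Distinct roots of unity of order prime to $p$ differ by a unit, so this is a unit unless $\omega_1^2=\omega_{-1}^{\pm2}$. In that case $\omega_{-1}^2\neq 1$ has order dividing $\gcd(n_{-1},n_1)$, so $j_{-1}=n_{-1}/2$. Then \eqref{eq:near} gives $\|2\xi(u_{i-1})\|\le2\pi/b$, which is false.

The formal implicit function theorem now gives $\mathcal A\cong\cO[[x_0-c_0]]$, a domain. As in Proposition~\ref{prop:branches}, we obtain a point of $C$ over $\mathcal A[1/ps]$; the signs of the $w_m$ are correct because they are correct on the original branch. Changing $j_0$ by $2$ multiplies $\omega_0$ by a $p^{th}$ root of unity, so it does not change $c_0$ modulo the maximal ideal. Taylor expansion at the three values of $c_0$ therefore exhibits all three branches as specializations of this point.
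\end{proof}

Let $C_0$ be the component of $C$ through $(2,2,2)$. As this point is smooth and rational, $C_0$ is defined over $\Q$.

\begin{lemma}\label{lem:trivial}
For each $\varepsilon$, the curve $C_0$ contains a point $P_\xi$ with $\xi\in A_\varepsilon$ of odd prime order.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime dividing $\det(1-\varepsilon\phi)=2-\varepsilon t$ exactly once. Modulo $p$ the matrix $\varepsilon\phi$ is a non-trivial unipotent, so the quadratic forms it fixes form a line. By the linearization in Lemma~\ref{lem:zero}, the quotient of $\cO[[x-2,y-2,z-2]]$ by the ideal of $C$ is a quotient of a power series ring in one variable over $\cO$. It is the whole of that ring, since in characteristic zero $C$ has dimension one at $(2,2,2)$. So it is a domain, and all $\cO$-points of $C$ congruent to $(2,2,2)$ lie on $C_0$. These include $P_\xi$ for $\xi\in A_\varepsilon$ of order $p$.
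\end{proof}

\begin{thm}\label{thm:components}
If the word is admissible, then $C$ is the union of $C_0$ and the axes fixed pointwise by $\phi$. There is a unique canonical component $X_0(M)$, and it is a double cover of $C_0$. If $t\not\equiv2\pmod4$ it is all of $X(M)$. Otherwise there are between one and six other components, all rational.
\end{thm}

\begin{proof}
Let $\xi_0\in A_\varepsilon$ with $4\xi_0\ne0$, and let $Z$ be the union of the Galois conjugates of the component through $P_{\xi_0}$. We claim that $Z$ contains $P_\xi$ for more than half of all $\xi\in A_\varepsilon$. Regard $\xi/\pi$ as a homomorphism to $\Q/\Z$, and put
\[ J=I(\xi_0/\pi),\qquad S=\{\xi\in A_\varepsilon: P_\xi\in Z,\ I(\xi/\pi)\supset J\}. \]
By (A2) the $\eta_{u_i}$ with $i\in J$ generate $A_\varepsilon$. The Galois group acts on the points $P_\xi$ by multiplying $\xi$ by the units modulo $|A_\varepsilon|$, so $S$ is invariant under these units.

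Let $\alpha$ have order $m>1$ modulo $\pi\Z$. The proportion of units $\nu$ with $\|\nu\alpha\|\le20\pi/b$ is zero if $m<b/20$. Otherwise, by inclusion and exclusion, it is $O(1/b+2^{\omega(m)}/\varphi(m))=O(b^{-1/2})$, where $\omega(m)$ counts the prime factors of $m$. Hence all but a proportion $O(|J|b^{-1/2})$ of the elements of $S$ are deep at every index of $J$. For such $\xi$ and any $i\in J$, Lemma~\ref{lem:move} and \eqref{eq:etasmall} give $\xi+\eta_{u_i}\in S$.

Put $\varrho=|S|/|A_\varepsilon|>0$, and let $\hat S$ be the normalized Fourier transform of the indicator function of $S$. Parseval's identity gives
\[ \sum_\chi|\hat S(\chi)|^2\sum_{i\in J}|\chi(\eta_{u_i})-1|^2=\sum_{i\in J}\frac{|S\,\triangle\,(S+\eta_{u_i})|}{|A_\varepsilon|}\ll|J|^2b^{-1/2}\varrho. \]
For $\chi\ne1$ some $\chi(\eta_{u_i})$ has order $m>1$. The average of $|\chi(\eta_{u_i})^\nu-1|^2$ over the units $\nu$ is then $2-2\mu(m)/\varphi(m)\ge1$. Since $\hat S(\chi^\nu)=\hat S(\chi)$, the left side is at least $\sum_{\chi\ne1}|\hat S(\chi)|^2=\varrho(1-\varrho)$. Thus $1-\varrho\ll b_0^{-1/2}$, which proves the claim when $b_0$ is large.

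So the same $Z$ occurs for every $\xi_0\in A_\varepsilon$ with $4\xi_0\ne0$, and $Z=C_0$ by Lemma~\ref{lem:trivial}. The sign changes in $A_2$ preserve this set of points, so they preserve $C_0$. Hence $C_0$ also contains every node lying on $C$. Any other component contains a point $P_\xi$ with $\xi$ of order four. The axis through such a point is fixed pointwise, so it is that component. The groups $A_\pm$ have two generators and orders $t\mp2$, so one of them has an element of order four exactly when $t\equiv2\pmod4$.

By Theorem~\ref{thm:TY}, over each component of $C$ there is either one component of $X(M)$ or two exchanged by the involution. By Lemma~\ref{lem:trivial} there is a smooth fixed point of the involution over $C_0$, so there is only one component over $C_0$. A discrete faithful character has all $x_v\ne0$, so it lies on this component. A component over an axis is a cover of degree at most two, unbranched outside the three points where $K=0,\infty$, and so it is rational.
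\end{proof}

\section{Singular Points and the Genus}\label{sec:genus}

For $P\in C$ other than the origin, let $\delta_P$ be the colength of $\cO_{C,P}$ in its normalization, and put $\delta=\sum_P\delta_P$. We use the following facts about a reduced complete intersection curve germ, which come from Rosenlicht's duality \cite[Chapter IV]{Se}. Its dualizing module is generated by $dg/J_g$, where $g$ is an ambient coordinate that is non-constant on each branch and $J_g$ is the complementary Jacobian minor. The polar divisor of this form on the normalization is the conductor, which has degree $2\delta_P$ and has colength $\delta_P$ in $\cO_{C,P}$. In particular all maximal Jacobian minors lie in the conductor.

\subsection{The upper bound}

\begin{lemma}\label{lem:genus}
Let $Z$ be a component of $C$ on which $K$ has degree $d$, and let $X$ be a component of $X(M)$ over $Z$. Then $g(X)\le\deg_Z\tau+O(d)$. If $X\to Z$ has degree two and the origin is not a zero of $\tau$ on $Z$, then $g(X)\ge\deg_Z\tau-2\delta-O(d)$.
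\end{lemma}

\begin{proof}
Let $R$ be the sum of $\ord_Q dK$ over the points $Q$ of the normalization of $Z$ that lie above non-critical points of $K\colon\A^3\to\A^1$. The omitted places have $K=0,-4$ or $\infty$, so $2g(Z)=R+O(d)$ by the Riemann--Hurwitz formula. The map $X\to Z$ is branched only over $K=0,\infty$. Hence $g(X)\le R+O(d)$, and $g(X)=R+O(d)$ if the degree is two.

At a non-critical point $P$ the form $dK/\tau$ generates the dualizing module of $C$. So the numbers $\ord_Q\tau-\ord_QdK$, for the branches $Q$ of $C$ at $P$, are non-negative with sum $2\delta_P$. Since $\tau\ne0$ at the nodes, both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Lemmas~\ref{lem:genus} and~\ref{lem:degtau} with $d\le t+4$. By \eqref{eq:ineq} we have $\ell\le t$ and $G(\phi)\le kt\ll\lambda\log\lambda$.
\end{proof}

\subsection{Singular points away from the origin}
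A few large letters force $\delta$ to be small. We remove three large Dehn twists from the monodromy to obtain a fourfold $Y$ containing $C$. The equations of $C$ in $Y$ have degrees that grow with the twisting, but the conditions for a singularity can be written with degrees that do not.

\begin{thm}\label{thm:delta}
Suppose that for each non-zero class $c$ modulo $2$ there are indices $i_1<i_2<i_3<i_4=i_1+k$, with consecutive differences at least $3$, such that $u_{i_\mu}\not\equiv c$ and $a_{i_\mu}\ge n$ for $\mu=1,2,3$. Then $\delta\ll t\ell/n$.
\end{thm}

\begin{proof}
A singular point other than the origin has $K\ne0$ and lies on at most one axis. By \eqref{eq:crit} it is enough to fix one triple of indices and bound $\sum\delta_P$ over the singular points $P$ at which
\begin{equation}\label{eq:regular}
dK\wedge dx_{u_{i_\mu}}\ne0\qquad(\mu=1,2,3).
\end{equation}
Below, $P$ is such a point. Write $e_\mu=u_{i_\mu}$ and $N_\mu=a_{i_\mu}$.

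\medskip
\noindent\emph{Step 1: the fourfold.}
For $(P_1,P_2,P_3)\in\A^9$ define $P_0\in\A^3$ by $x_v(P_0)=x_{\phi v}(P_3)$. Let $Y\subset\A^9$ be given by the five equations
\[ K(P_1)=K(P_2)=K(P_3),\qquad x_{e_\mu}(P_{\mu-1})=x_{e_\mu}(P_\mu)\quad(\mu=1,2,3), \]
which we write as $Q_1=\dots=Q_5=0$. Denote the common values by $K$ and $X_\mu$. Then $C$ is the subscheme $P_0=P_1=P_2=P_3$ of $Y$.

The map $(K,X_1,X_2,X_3)\colon Y\to\A^4$ is the fiber product of three finite covers, pulled back from the maps $\pi_{i_\mu i_{\mu+1}}$. So $Y$ is a four-dimensional complete intersection, and by \eqref{eq:ineq} the degree of this map is
\begin{equation}\label{eq:degY}
\deg Y=8\prod_{\mu=1}^3|e_\mu\wedge e_{\mu+1}|\le\frac{8t}{N_1N_2N_3}.
\end{equation}

The scheme $Y$ is smooth above any point where at most one of the covers is branched. Two of the covers have only $K$ and one $X_\mu$ in common, so a common component of their branch loci would have an equation in $K$ and $X_\mu$ alone. Then $\pi_{i_\mu i_{\mu+1}}$ would ramify along a surface swept out by components of fibers of $(K,x_{e_\mu})$. But $dK\wedge dx_{e_\mu}$ is generically non-zero on any surface by \eqref{eq:crit}, and $x_{e_{\mu+1}}$ is non-constant on each such component by finiteness. This is a contradiction. Hence $Y$ is smooth in codimension one, and so it is normal.

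We call $(d_0,d_1,d_2,d_3)$ a \emph{type} of a regular function $f$ on $Y$ if $|f|\le\langle K\rangle^{d_0}\prod\langle X_\mu\rangle^{d_\mu}$ at all points over fields as in Lemma~\ref{lem:growth}. Checking along prime divisors shows that $f$ then extends to a section of the pullback of $\cO(d_0,\dots,d_3)$ to $\overline Y$, the normalization of $(\mathbb P^1)^4$ in $Y$.

The \emph{end traces} are the traces of $P_\mu$ at the first and last triangles of $\Pi_{i_\mu i_{\mu+1}}$, for $\mu=1,2,3$. We use the first triangles as coordinates on $\A^9$. By Lemma~\ref{lem:growth} the end traces have type $(1,1,1,1)$, and their partial derivatives have type $(\ell,2,2,2)$.

\medskip
\noindent\emph{Step 2: twist parameters.}
Fix $\mu$, and put $i=i_\mu$, $N=N_\mu$, $x=X_\mu$ and $h=h_\mu=x^2-4$. Let $y,w$ be the values of $x_{u_{i-1}}$ and $w(u_{i-1},u_i)$ at $P_{\mu-1}$. Let $y',w'$ be the values of $x_{u_{i+1}}$ and $w(u_{i+1},u_i)$ at $P_\mu$. These are polynomials of degree at most two in the end traces.

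The twist flow $\dot x=0$, $\dot y=-w$, $\dot w=-hy$ on $\A^3$ preserves $K$. By \eqref{eq:regular} it is not stationary at $P$, and near $P$ its orbits are the fibers of $(K,x)$. So on $Y$ near $P$ there is a holomorphic function $F=F_\mu$, vanishing at $P$, such that the flow carries $P_{\mu-1}$ to $P_\mu$ in time $F$. Locally, $C$ is defined in $Y$ by $F_1=F_2=F_3=0$.

Let $E_\mu$ be the difference of the values at $P_\mu$ and at $P_{\mu-1}$ of a general linear combination of $x_{u_{i+1}}$ and $w(u_{i+1},u_i)$. Near each $P$ it is a unit times $F_\mu$. By the Fibonacci recursion the value at $P_{\mu-1}$ is linear in $y,w$, with coefficients of degree at most $N+1$ in $x$. Hence
\begin{equation}\label{eq:typeE}
E_1,E_2,E_3\ \text{have type}\ \big(O(1),O(N_1),O(N_2),O(N_3)\big).
\end{equation}

Write $x=l+l^{-1}$ and $\Delta=l-l^{-1}$, so that $\Delta^2=h$. Put $\alpha=\Delta y-w$ and $\alpha'=\Delta y'-w'$. The recursion and the equation $\dot\alpha=\Delta\alpha$ give $\alpha'=l^N\exp(\Delta F)\,\alpha$. Define
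\[ \Omega_\mu=\Delta\,d(\Delta F)=h\,dF+Fx\,dx. \]
Logarithmic differentiation gives
\[ \alpha\alpha'\,\Omega_\mu=\Delta(\alpha\,d\alpha'-\alpha'\,d\alpha)-N\alpha\alpha'\,dx. \]
Here $N$ occurs only as a coefficient. Since $\Delta\,d\Delta=x\,dx$, the right side is polynomial in $\Delta$. Taking even and odd parts in $\Delta$ shows that $(hyy'+ww')\Omega_\mu$ and $(yw'+y'w)\Omega_\mu$ are restrictions of polynomial $1$-forms of bounded degree in $x,y,w,y',w'$. These forms do not depend on $P$. The identities hold on the smooth germ of pairs $(P_{\mu-1},P_\mu)$ with equal $K$ and $x$, and hence on $Y$.

The two multipliers do not both vanish at $P$. Otherwise $\alpha\alpha'=l^N\alpha^2$ would vanish for both choices of $l$, so $w=hy=0$ and the flow would be stationary. A general linear combination therefore gives a polynomial $1$-form $\hat\Omega_\mu$, of bounded degree in the end traces, which restricts to a unit times $\Omega_\mu$ near each $P$.

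For each of the nine coordinates $g$, let $J_g$ be the determinant of
\[ dQ_1,\dots,dQ_5,\ \hat\Omega_1,\hat\Omega_2,\hat\Omega_3,\ dg. \]
By the bounds at the end of Step 1,
\begin{equation}\label{eq:typeJ}
\text{each $J_g$ has type}\ \big(O(\ell),O(1),O(1),O(1)\big).
\end{equation}
Along $C$ we have $\Omega_\mu=h_\mu\,dF_\mu$. So each $J_g$ restricts to a multiple of a maximal Jacobian minor of $C$, and lies in the conductor at $P$.

\medskip
\noindent\emph{Step 3: the common zeros of the $J_g$.}
Let $V$ be the germ at $P$ of their common zero set in $Y$. We claim that $V$ contains no irreducible curve germ $Z$ on which all three functions $h_\mu F_\mu$ vanish.

Given such a germ $Z\subset Y$, let $\Sigma$ be the set of $\mu$ for which $F_\mu$ is not identically zero on $Z$. Then $Z$ lies in a subscheme $Z'\subset Y$ defined by $X_\mu=\pm2$ for $\mu\in\Sigma$ and $P_{\mu-1}=P_\mu$ for $\mu\notin\Sigma$. If $\Sigma$ is empty then $Z'=C$. Otherwise $Z'$ is a fiber product over the $K$-line of $|\Sigma|$ schemes of the kind in Lemma~\ref{lem:finitepaths}. In both cases $Z'$ is a smooth curve at a general point of $Z$, and there $h_\mu\ne0$ for $\mu\notin\Sigma$. So at that point the $dQ_j$, the $dX_\mu$ for $\mu\in\Sigma$, and the $dF_\mu$ for $\mu\notin\Sigma$ are independent. Moreover $\Omega_\mu$ is a non-zero multiple of $dX_\mu$ or of $dF_\mu$ respectively. Hence some $J_g$ is non-zero there, proving the claim.

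In particular $V$ contains no branch of $C$. Suppose that $V$ contains an irreducible three-dimensional germ $D$. By Step 1 its general point is a smooth point of $Y$, and there $\Omega_1\wedge\Omega_2\wedge\Omega_3=0$. Since $d(h_\mu F_\mu^2)=2F_\mu\Omega_\mu$, the map $(h_\mu F_\mu^2)_\mu\colon D\to\C^3$ has generic rank at most two. Its fiber through $P$ then contains a curve, contrary to the claim. Thus $\dim V\le2$.

\medskip
\noindent\emph{Step 4: B\'ezout's theorem.}
Let $J,J'$ be general linear combinations of the $J_g$. By Step 3, near each $P$ they cut out a surface in $Y$ that meets $C$ only at $P$. Let $E,E'$ be general linear combinations of the $E_\mu$. Then each $P$ is an isolated common zero of $J,J',E,E'$. As $J$ and $J'$ lie in the conductor,
\[ \delta_P\le\dim\cO_{C,P}/(J,J')\le\dim\cO_{Y,P}/(J,J',E,E'). \]
The last number is the intersection multiplicity at $P$, because $Y$ is Cohen--Macaulay. The four line bundles on $\overline Y$ are globally generated, so the sum of the multiplicities at isolated zeros is at most their intersection number \cite[Theorem 12.2]{Fu}. By \eqref{eq:degY}, \eqref{eq:typeE} and \eqref{eq:typeJ}, we conclude that
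\[ \sum_P\delta_P\ll\ell\,(N_1N_2+N_2N_3+N_3N_1)\deg Y\ll t\ell/n.\qedhere \]
\end{proof}

\subsection{The origin}\label{sec:origin}
A Dehn twist acts by $(x,y,z)\mapsto(x,z,xz-y)$. Its derivative at the origin is a quarter turn, so $\SL_2(\Z)$ acts on the tangent space there through the rotation group of the cube. Let $\mathcal K$ be the kernel. It is normally generated by $-1$ and the fourth power of a twist, since the quotient by these is the $(2,3,4)$ triangle group, of order $24$.

The fourth power of the twist above is $(x,y-2xz,z+2xy)$ up to cubic terms. So, up to cubic terms, every element of $\mathcal K$ acts by
\[ (x,y,z)\mapsto(x+\nu_1yz,\ y+\nu_2zx,\ z+\nu_3xy). \]
Indexing the coordinates by their classes $c$ modulo $2$, we obtain three homomorphisms $\nu_c\colon\mathcal K\to\Z$. On the fourth power of the twist about $u$ we have $\nu_c=\pm2$ when $u\not\equiv c$. Call $\phi$ \emph{degenerate} if $\phi\in\mathcal K$ and $\nu_c(\phi)=0$ for some $c$.

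\begin{thm}\label{thm:genus}
Suppose that the word is admissible and satisfies the hypothesis of Theorem~\ref{thm:delta}, and that $\phi$ is not degenerate. Then
\[ g(X_0(M))=G(\phi)+O(t\ell/n). \]
\end{thm}

\begin{proof}
If $\phi\notin\mathcal K$ then $\tau\ne0$ at the origin, as $D\phi$ is a non-trivial rotation. If $\phi\in\mathcal K$ then $yz,zx,xy$ are initial forms of equations of $C$, so $C$ has multiplicity at most three at the origin. The three axes lie in $C$, so $C_0$ misses the origin. In either case both inequalities of Lemma~\ref{lem:genus} apply to $X_0(M)\to C_0$. Each axis in $C$ carries two branches, so $\deg_{C_0}\tau=G(\phi)+O(\ell)$ by Theorem~\ref{thm:components} and Lemma~\ref{lem:degtau}. Now apply Theorem~\ref{thm:delta}, noting that $n\le\ell\le t$.
\end{proof}

\section{Symmetries}\label{sec:symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Take the word $(3,1,\dots,1)$ of even length $k$ with $3\nmid k$. It is not a proper power. Since $\sN(1)$ has order three modulo $2$, the trace $t$ is odd and $A_2=0$. Also $t\asymp\big(\frac{1+\sqrt5}2\big)^k$.

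For $i=1$ and $i=1+k/2$ the periodic word is symmetric about $i$. So $u_{i+j}\mapsto(-1)^{j+1}u_{i-j}$ defines an involution $\iota_i\in\GL_2(\Z)$ of determinant $-1$, which conjugates $\phi$ to $\phi^{-1}$. Its eigenvectors are $u_i$ and $u_{i-1}+u_{i+1}$. The product of the two involutions is $\pm\phi^{\pm1}$, so they have no common eigenvector.

Each $\iota_i$ extends to a homeomorphism of $M$ that reverses both the fiber and the base, and so preserves the orientation of $M$. Let $P\in C$ be the restriction of a discrete faithful character. By Mostow rigidity $\iota_iP\in C$ is a sign change of $P$. As all $x_v(P)\ne0$, the sign change lies in $A_2$, and so $\iota_iP=P$. The trace of a peripheral curve is a local coordinate on the character variety at a discrete faithful character \cite{NZ}, so $K$ is a local coordinate on $C$ at $P$. Since $\iota_i$ preserves $K$, it fixes the component $Z$ through $P$ pointwise.

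If $P_\xi\in Z$ then $\xi\circ\iota_i=\pm\xi$ for both $i$. Hence $2\xi$ vanishes on one of the listed eigenvectors of each involution, say $e$ and $e'$. This leaves $4|e\wedge e'|\ll\sqrt t$ possibilities for each pair $e,e'$. So $K$ has degree $O(\sqrt t)$ on $Z$. By Lemmas~\ref{lem:degtau} and~\ref{lem:genus}, the canonical component has genus $O(\ell\sqrt t)=O(\sqrt\lambda\log\lambda)$.
\end{proof}

\section{Dilatation}\label{sec:dilatation}

It remains to verify the hypotheses of Theorem~\ref{thm:genus} for almost all bundles, and to evaluate $G(\phi)$.

\subsection{Words and continued fractions}
For a word $\mathbf a$ let $|\mathbf a|$ be the upper left entry of its matrix, which is the denominator of $[0;a_1,\dots,a_k]$. Words of even length correspond bijectively to rationals in $(0,1)$, and $|\mathbf a|\le t\le2|\mathbf a|$. So the number of them with $|\mathbf a|\le H$ is $\asymp H^2$.

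\begin{lemma}\label{lem:transfer}
Suppose that all but $o(H^2)$ of the words of even length with $H<|\mathbf a|\le2H$ have a certain property. Then almost all bundles are represented by a word with this property.
\end{lemma}

\begin{proof}
A bundle with $\lambda\le H$ is represented by $O(\log H)$ words, so there are $\gg H^2/\log H$ such bundles. Summing over dyadic ranges, $o(H^2)$ of their words lack the property. So $o(H^2/\log H)$ of the bundles have at least $\frac14\log H$ distinct words, all lacking it.

A word with fewer than $\frac14\log H$ distinct rotations is a power of a word of length $m<\frac14\log H$. The number of words of length $m$ whose letters have product $O(H)$ is $O(H^{3/2}\zeta(3/2)^m)$, where $\zeta(3/2)<e$ is the Riemann zeta value. These account for $O(H^{7/4}\log H)$ bundles.
\end{proof}

Give $(0,1)$ Lebesgue measure, and regard the continued fraction digits $a_1,a_2,\dots$ as random variables. We use the following standard facts; see \cite{IK}.
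\begin{enumerate}
\item[(F1)] The expansion begins with $\mathbf a$ with probability $\asymp|\mathbf a|^{-2}$, and $|\mathbf a\mathbf a'|\asymp|\mathbf a||\mathbf a'|$. Hence, conditional on any finitely many other digits, a bounded number of digits take prescribed values $d_j$ with probability $\asymp\prod d_j^{-2}$.
\item[(F2)] Almost surely $\log|(a_1,\dots,a_k)|\sim\pi^2k/(12\log2)$. This is L\'evy's theorem.
\item[(F3)] The two-sided shift on digits is ergodic for the measure under which $\alpha=[a_0;a_1,\dots]$ and $\beta=[0;a_{-1},a_{-2},\dots]$ have joint density $1/((\alpha+\beta)^2\log2)$.
\end{enumerate}
An expansion has at most one prefix of even length with $H<|\mathbf a|\le2H$. By (F1), a set of such words has $o(H^2)$ elements if the probability that this prefix exists and lies in the set is $o(1)$.

\subsection{Admissible words}
A \emph{test of the first kind} is a homomorphism $\zeta\colon\Z^2\to\Q/\Z$ whose order is $4$ or an odd prime. An index $i$ \emph{passes} it if $2\zeta(u_{i-1})$, $\zeta(u_i)$ and $\zeta(u_{i+1})$ are non-zero. A \emph{test of the second kind} is a homomorphism $\chi$ of prime order, and $i$ passes it if $\chi(u_i)\ne0$. We identify tests of the same kind that have the same kernel. A \emph{pair} consists of one test of each kind. Every $\zeta$ with $2\zeta\ne0$ has a multiple of order $4$ or an odd prime. So (A2) holds if every pair is passed by some $i\in I$.

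\begin{lemma}\label{lem:pass}
There is an absolute constant $D$ with the following property. Given a pair, and all digits other than $a_{i-5},\dots,a_{i-2}$, these four digits can be chosen in $[1,D]$ so that $i$ passes the pair.
\end{lemma}

\begin{proof}
The matrix $\sN(d_1)\cdots\sN(d_4)$ is a product of four alternately upper and lower unipotent matrices with entries $d_1,\dots,d_4$. Such products exhaust $\SL_2$ of a local ring, and hence $\SL_2(\Z/m\Z)$ for every $m$. So modulo any $m$, the vectors $u_i,u_{i-1}$ can be made any basis of the correct determinant.

Put $m=4\cdot3\cdot5\cdot7\cdot11\cdot13$, and first choose the four digits modulo $m$ so as to pass whichever of the two tests have order dividing $m$. To do this, take $u_i$ so that $\zeta(u_i)$ generates the image of $\zeta$ and $\chi(u_i)\ne0$. Then add a multiple of $u_i$ to $u_{i-1}$ so that $2\zeta(u_{i-1})\ne0$ and $\zeta(u_{i-1})\ne-a_i\zeta(u_i)$.

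At most four conditions remain. Each is the non-vanishing of a non-zero polynomial of degree at most four in the digits, modulo a prime that is at least $17$. Let each digit range over the $17$ members of its residue class in $[1,17m]$. By the Schwartz--Zippel lemma each condition fails on at most $4/17$ of this grid, so some point satisfies them all.
\end{proof}

\begin{prop}\label{prop:generic}
Put $N=\log H$, $\Lambda=\log N$ and $n=N\Lambda^{-50}$. All but $o(H^2)$ words of even length with $H<|\mathbf a|\le2H$ satisfy the hypotheses of Theorem~\ref{thm:genus} with this $n$, and have $\ell\le N\Lambda^2$.
\end{prop}

\begin{proof}
Call an event \emph{likely} if its probability tends to $1$. For large $H$ the prefix under consideration has $k\le3N$. By (F2) it is likely that the first $N/2$ digits have denominator at most $H$, and so belong to the prefix.

By (F1) it is likely that the first $3N$ digits are at most $N\Lambda$. The sum of these digits, each truncated at $N\Lambda$, has mean $O(N\Lambda)$. So $\ell\le N\Lambda^2$ is likely.

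\medskip
\noindent\emph{Condition (A1).}
Let $R=\lceil\Lambda^2\rceil$, and let $b$ be the least integer exceeding $\Lambda^9$ that is not divisible by $3$. Cut the first $N/2$ digits into blocks of seven. Call a block \emph{marked} if its last three digits are $b,p,b+2$ with $p\in[n,2n]$ prime. Given the earlier digits, a block is marked with probability $\gg b^{-4}/(n\log n)\gg\Lambda^{13}/N$. So it is likely that there are at least $2R+3$ marked blocks. Let $I$ be the set of positions of the primes in the first $2R+3$ of them. Then $b\ge b_0|I|^4$ for large $H$.

Consider distinct $i,j\le3N$ such that $a_i\in[n,2n]$ is a prime dividing one of $a_j$, $a_j+1$, $a_j+2$. The expected number of these is $O(N^2n^{-3})=o(1)$. Hence (A1) is likely.

\medskip
\noindent\emph{Condition (A2).}
Condition on the first $3N$ digits, except for the first four digits of each chosen block. Reveal the remaining digits one block at a time, from left to right. By Lemma~\ref{lem:pass} and (F1), each index of $I$ passes any given pair with conditional probability at least an absolute constant $\kappa>0$. Divide $I$ into three consecutive rounds, of sizes $3$, $R$ and $R$.

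At the start of a round, call a test \emph{suspect} if its order is at most $4$ or two earlier indices of $I$ have failed it. A suspect test of prime order $q>4$ vanishes on two vectors $u_j,u_{j'}$, where $j\ne j'$ are within distance one of those indices. Then $q$ divides the non-zero integer $u_j\wedge u_{j'}$, and the kernel is determined by $q$ and $j$. We may discard the unlikely event that the digits so far have denominator greater than $H$. So there are $O(R^2N)$ suspect tests.

A given pair is passed by fewer than three indices of a round of size $R$ with probability $O(R^2(1-\kappa)^{R})$. Since $R\ge(\log N)^2$, it is likely that in both the second and the third round, every pair of suspect tests is passed at least three times. Assume this.

Every test is then passed at least twice in the first two rounds. This happens in the second round if the test is suspect after the first, and in the first round otherwise. Now take any pair. If both of its tests are suspect after the second round, it is passed in the third. If not, one of its tests is failed at most once in the first two rounds, while the other is passed twice. Some index then passes both. This proves (A2).

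Each test of order two is passed by three indices of $I$, which gives the hypothesis of Theorem~\ref{thm:delta}.

\medskip
\noindent\emph{Condition (A3).}
An integer with no odd prime factor of multiplicity one is squarefull or twice a squarefull number. So (A3) fails for $O(\sqrt H)$ values of $t\le4H$. Choosing the diagonal entries and applying the divisor bound, each trace occurs for $O(H^{5/4})$ words. This excludes $O(H^{7/4})$ words.

\medskip
\noindent\emph{Degenerate words.}
Fix $c$. Consider the words with $\phi\in\mathcal K$ and $\nu_c(\phi)=0$ that have an index $i\in[1,k]$ with $u_i\not\equiv c$ and $a_i\ge n$. For the first such $i$, replace $a_i$ by $a_i+4j$, where $1\le j\le n$. This multiplies $\phi$ by the $(\pm4j)^{th}$ power of the twist about $u_i$, and the new word has denominator at most $10H$. The new word determines $i$. It also determines $j$, since by Section~\ref{sec:origin} it has $|\nu_c|=2j$. So there are $O(H^2/n)=o(H^2)$ such words. We have already shown that all but $o(H^2)$ words have such an index for every $c$.
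\end{proof}

\subsection{The asymptotic genus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generic} and Lemma~\ref{lem:transfer}, Theorems~\ref{thm:components} and~\ref{thm:genus} apply to almost all bundles, with $\ell/n\ll(\log\log\lambda)^{52}$. It remains to evaluate $G(\phi)$.

For the periodic word put $\alpha_i=[a_i;a_{i+1},\dots]$ and $\beta_i=[0;a_{i-1},a_{i-2},\dots]$. The M\"obius transformation $\sN(a_i)\cdots\sN(a_{i+k-1})$ fixes $\alpha_i$ and $-\beta_i$, so $\alpha_i+\beta_i=\sqrt{t^2-4}/q_i$. Therefore
\[ 2G(\phi)=kt+\sqrt{t^2-4}\ \sum_{i=1}^k\frac{a_i-2}{\alpha_i+\beta_i}. \]
The summand is bounded. Its mean for the measure in (F3) is zero, because
\[ \int_0^1\!\!\int_1^\infty\frac{d\alpha\,d\beta}{(\alpha+\beta)^3}=\frac14,\qquad
\int_0^1\!\!\int_1^\infty\frac{\lfloor\alpha\rfloor\,d\alpha\,d\beta}{(\alpha+\beta)^3}=\sum_{m\ge1}\int_0^1\frac{d\beta}{2(m+\beta)^2}=\frac12. \]
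The summand depends on distant digits by an exponentially small amount, so changing the digits outside $a_1,\dots,a_k$ changes the sum by $O(1)$. By the ergodic theorem, the sum is almost surely $o(k)$ along the prefixes of a random expansion. With (F2) this gives, almost surely,
\[ G(\phi)\sim\frac{kt}2\sim\frac{6\log2}{\pi^2}\,\lambda\log\lambda. \]
So this asymptotic holds, with an error tending to zero as $H\to\infty$, for all but $o(H^2)$ words with $H<|\mathbf a|\le2H$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\end{document}
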